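\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\bullet}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[proposition]{Remark}

\begin{document}

\title[Two-Partition Hodge Integrals from Stable Maps]
{Two-Partition Hodge Integrals from Stable Maps to the Projective Line}
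\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The moduli stack $\Mbar_{g,n}$ of stable curves carries the cotangent line
classes $\psi_1,\dots,\psi_n$ and the Chern classes $\lam_j=c_j(\bE)$ of the
Hodge bundle. Their intersection numbers are known as Hodge integrals. Write
$$
\Lambda^\vee(x)=\sum_{j=0}^g(-1)^j\lam_jx^{g-j},\qquad
P_m(x)=\frac{1}{(m-1)!}\prod_{j=1}^{m-1}(mx+j).
$$
For partitions $\mu,\nu$ of lengths $l,n$ with $l+n>0$, the
\emph{two-partition Hodge integral} is
\begin{equation}\label{eqn:G}
\begin{split}
G_{g,\mu,\nu}(\tau)={}&\frac{-\sqrt{-1}^{\,l+n}}{|\Aut(\mu)||\Aut(\nu)|}
\prod_{i=1}^lP_{\mu_i}(\tau)\prod_{j=1}^nP_{\nu_j}(\tau^{-1})\\
&\cdot\int_{\Mbar_{g,l+n}}
\frac{\Lambda^\vee(\alpha)\Lambda^\vee(\beta)\Lambda^\vee(-\alpha-\beta)
\,(\alpha\beta(\alpha+\beta))^{l+n-1}}
{\prod_{i=1}^l\alpha(\alpha-\mu_i\psi_i)\prod_{j=1}^n\beta(\beta-\nu_j\psi_{l+j})}.
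\end{split}
\end{equation}
By homogeneity it depends on $\alpha,\beta$ only through $\tau=\beta/\alpha$.
These integrals are the vertex terms in the Gromov--Witten theory of local
toric surfaces. Put $u=\sqrt{-1}\lam$ and $q=e^u$, and form the series
\begin{align*}
G^\bu(\lam;p^+,p^-;\tau)&=\exp\Bigl(\sum_{(\mu,\nu)\neq(\emptyset,\emptyset)}\sum_{g\geq0}
\lam^{2g-2+l(\mu)+l(\nu)}G_{g,\mu,\nu}(\tau)\,p^+_\mu p^-_\nu\Bigr),\\
R^\bu(\lam;p^+,p^-;\tau)&=\sum_{\mu,\nu}e^{u(\kappa_\mu\tau+\kappa_\nu\tau^{-1})/2}\,
\cW_{\mu,\nu}(q)\,s_\mu(p^+)s_\nu(p^-).
\end{align*}
Here $s_\mu$ is a Schur function and $\cW_{\mu,\nu}$ is the Hopf link
invariant; the notation is explained in Section \ref{sec:formula}. We give a
short proof of the following theorem of C.-C.~M.~Liu, K.~Liu and J.~Zhou
\cite{LLZ2}.

\begin{Theorem}\label{thm:main}
$G^\bu(\lam;p^+,p^-;\tau)=R^\bu(\lam;p^+,p^-;\tau)$.
\end{Theorem}

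The formula was conjectured by Zhou \cite{Zho}. At $p^-=0$ it becomes the
Mari\~no--Vafa formula \cite{MV}, proved in \cite{LLZ1,OP1}. The proof in
\cite{LLZ2} applies localization to relative stable maps into a blowup of
$\bP^1\times\bP^1$ with two relative divisors. A vanishing lemma discards some
of the fixed loci, and a second localization, using the branch morphism,
converts the integrals of target $\psi$ classes into double Hurwitz numbers.
The later treatments of three partitions \cite{LLLZ,MOOP} also rest on relative
Gromov--Witten theory. The one- and two-partition proofs are surveyed in
\cite{Liu}.

As in \cite{Zho,LLZ2}, we find the value of $G^\bu$ at $\tau=-1$ and its
dependence on $\tau$. Let
$$
C=\frac12\sum_{i,j\geq1}(i+j)p_ip_j\frac{\pa}{\pa p_{i+j}},\qquad
J=\frac12\sum_{i,j\geq1}ij\,p_{i+j}\frac{\pa^2}{\pa p_i\pa p_j},\qquad
\Delta=C+J,
$$
and let $\Delta^\pm$ be the cut-and-join operator $\Delta$ in the variables $p^\pm$.

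\begin{Theorem}[initial values]\label{thm:initial}
At $\tau=-1$, both $G^\bu$ and $R^\bu$ are equal to
\begin{equation}\label{eqn:initial}
\exp\sum_{m\geq1}\frac1m\Bigl(\frac{(-1)^{m-1}(p_m^++p_m^-)}{q^{m/2}-q^{-m/2}}+p_m^+p_m^-\Bigr).
\end{equation}
\end{Theorem}

\begin{Theorem}[cut-and-join equation]\label{thm:cj}
The series $K=e^{-u\tau\Delta^+-u\tau^{-1}\Delta^-}G^\bu$ does not depend on
$\tau$. Equivalently,
$$
\frac{\pa G^\bu}{\pa\tau}=\sqrt{-1}\lam\,(\Delta^+-\tau^{-2}\Delta^-)\,G^\bu.
$$
\end{Theorem}

Theorem \ref{thm:cj} is the difficult part, and its proof is what is new here.
The coefficients of $K$ are Laurent polynomials in $\tau$, so by symmetry it is
enough to exclude a pole at $\tau=\infty$. For this purpose the second
partition may be treated as a collection of descendant insertions. Accordingly
we consider the series $V$ of vertex terms for ordinary stable maps to $\bP^1$,
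with tangent weight $a$ and arbitrary descendants. We will show that
\begin{equation}\label{eqn:key}
e^{-\Delta/a}\,V\ \text{ contains no negative power of }a.
\end{equation}
This follows from three properties of the $\bQ[a]$-module spanned by the
coefficients of $V$.
\begin{itemize}
\item The pairing of any two of its elements is a polynomial in $a$, because it
is an equivariant integral over a proper space.
\item It is preserved by $a^2\pa/\pa a$, because of the dilaton equation.
\item It contains elements $p_\nu+O(a^{-1})$, and the Lagrange inversion formula
gives enough information about their $a^{-1}$ terms.
\end{itemize}
A few lines of linear algebra then force these elements to be
$e^{\Delta/a}p_\nu$. No integral over a space of maps has to be evaluated.

From geometry we use only virtual localization on $\Mbar_{g,n}(\bP^1,d)$
\cite{GP}, Mumford's relation $c(\bE)c(\bE^\vee)=1$ \cite{Mum}, and the dilaton
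equation \cite{Wit}. Relative stable maps, branch morphisms and Hurwitz numbers
do not appear. Nor do we assume the ELSV formula, the Mari\~no--Vafa formula,
the Witten--Kontsevich theorem, or the value of any Hodge integral of positive
genus.

The closest earlier argument is Okounkov and Pandharipande's proof of the
Mari\~no--Vafa formula \cite{OP1}, which builds on \cite{FP2}. We take from it
the idea of localizing on $\Mbar_{g,n}(\bP^1,d)$ with the bundles $\cO$ and
$\cO(-1)$, linearized so that their contributions cancel at one fixed point.
The resulting bilinear relations are solved there with the help of the ELSV
formula \cite{ELSV}, the $\lam_g$ formula, and a rank computation from
\cite{FP2}. The expression of the graph sum as a pairing comes from \cite{OP2}.
Polynomiality in the equivariant parameter serves as a uniqueness principle in
Givental's proof of the mirror theorem \cite{Giv}. Our last step is a Birkhoff
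factorization argument of the kind familiar from Brieskorn lattices \cite{Sai}.

Section \ref{sec:formula} fixes notation, reduces Theorem \ref{thm:main} to
Theorems \ref{thm:initial} and \ref{thm:cj}, and treats the initial values.
Section \ref{sec:vertex} defines $V$ and derives Theorem \ref{thm:cj} from
\eqref{eqn:key}. The first two properties above are established in Section
\ref{sec:localization}. Section \ref{sec:proof} contains the third, and the
proof of \eqref{eqn:key}.

\section{The Formula}\label{sec:formula}

\subsection{Partitions}
A partition $\mu$ has size $|\mu|$, length $l(\mu)$ and conjugate $\mu'$. The
group $\Aut(\mu)$ permutes its equal parts. Set
$$
z_\mu=|\Aut(\mu)|\prod_i\mu_i,\qquad
\kappa_\mu=\sum_i\mu_i(\mu_i-2i+1),\qquad
p_\mu=\prod_ip_{\mu_i}.
$$
Let $\cF_d$ be the $\bQ$-span of the $p_\mu$ with $|\mu|=d$, with the bilinear
form $\langle p_\mu,p_\nu\rangle=z_\mu\delta_{\mu\nu}$. The Schur functions
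$s_\nu=\sum_\mu\chi_\nu(\mu)p_\mu/z_\mu$ form another basis, where the
$\chi_\nu$ are the irreducible characters of $S_d$.

The operators $C$ and $J$ preserve $\cF_d$. The first raises length by one and
the second lowers it by one. Since $p_m$ is adjoint to $m\,\pa/\pa p_m$, we have
$C=J^*$, so $\Delta$ is self-adjoint. It is classical (see \cite{Gou}) that
\begin{equation}\label{eqn:eigen}
\Delta s_\nu=\tfrac12\kappa_\nu s_\nu.
\end{equation}

\subsection{Two-partition Hodge integrals}
Unstable integrals are given their usual meaning:
\begin{equation}\label{eqn:unstable}
\int_{\Mbar_{0,1}}\frac1{1-x\psi_1}=\frac1{x^2},\qquad
\int_{\Mbar_{0,2}}\frac1{(1-x\psi_1)(1-y\psi_2)}=\frac1{x+y}.
\end{equation}
Expanding in $y$, we also put
$\int_{\Mbar_{0,2}}\psi_2^k/(1-x\psi_1)=(-1)^kx^{-k-1}$.

\begin{lemma}\label{lem:elementary}
\textup{(a)} $G_{g,\mu,\nu}(\tau)=G_{g,\nu,\mu}(\tau^{-1})$.

\textup{(b)} $G_{g,\mu,\emptyset}(\tau)$ is a polynomial divisible by $\tau^{l(\mu)-1}$.

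\textup{(c)} $G_{g,\mu,\nu}(\tau)$ is a Laurent polynomial. If
$l(\mu)+l(\nu)\geq2$ it vanishes at $\tau=-1$, except that
$G_{0,(m),(m)}(-1)=1/m$.
\end{lemma}

\begin{proof}
For (a), exchange $\alpha$ and $\beta$. Parts (b) and (c) can be read off from
\eqref{eqn:G} with $(\alpha,\beta)=(1,\tau)$, apart from the case
$$
G_{0,(m),(k)}(\tau)=P_m(\tau)P_k(\tau^{-1})\frac{\tau+1}{m\tau+k}.
$$
Here the denominator divides $P_m(\tau)$ if $k<m$, divides $P_k(\tau^{-1})$ if
$k>m$, and cancels $\tau+1$ if $k=m$. Finally, $P_m(-1)=(-1)^{m-1}$.
\end{proof}

Thus the coefficient of each $p^+_\mu p^-_\nu$ in $G^\bu$, and hence in $K$,
lies in $\bC[\tau,\tau^{-1}]((\lam))$.

\subsection{Hopf link invariants}
Let $[m]=q^{m/2}-q^{-m/2}$. The definition used in \cite{LLZ2} is
$\cW_{\mu,\nu}=q^{|\nu|/2}\cW_\mu\,s_\nu(\cE_\mu)$, where
\begin{align*}
\cW_\mu&=q^{\kappa_\mu/4}\prod_{1\leq i<j\leq l(\mu)}\frac{[\mu_i-\mu_j+j-i]}{[j-i]}
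\prod_{i=1}^{l(\mu)}\prod_{v=1}^{\mu_i}\frac1{[v-i+l(\mu)]},\\
\cE_\mu(z)&=\prod_{j=1}^{l(\mu)}\frac{1+q^{\mu_j-j}z}{1+q^{-j}z}
\cdot\sum_{n\geq0}\frac{z^n}{\prod_{i=1}^n(q^i-1)},
\end{align*}
and $s_\nu(\cE_\mu)$ is the value of $s_\nu$ when the elementary symmetric
functions are specialized by $\sum_ne_nz^n=\cE_\mu(z)$.

These are rational functions of $q^{1/2}$, so identities among them may be
checked for real $q>1$. Put $\rho_i=\frac12-i$ and
$q^{\mu+\rho}=(q^{\mu_i+\rho_i})_{i\geq1}$. Euler's identity gives
$\cE_\mu(z)=\prod_{j\geq1}(1+q^{\mu_j-j}z)$, and the hook formula gives
$\cW_\mu=s_\mu(q^\rho)$; see \cite[I.1 Ex.~1, I.2 Ex.~4, I.3 Ex.~2]{Mac}.
Therefore
\begin{equation}\label{eqn:W}
\cW_{\mu,\nu}(q)=s_\mu(q^\rho)\,s_\nu(q^{\mu+\rho}).
\end{equation}

\subsection{The strategy}
By \eqref{eqn:eigen}, the series
$e^{-u\tau\Delta^+-u\tau^{-1}\Delta^-}R^\bu$ is independent of $\tau$. So is
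$K$, by Theorem \ref{thm:cj}. The two agree at $\tau=-1$ by Theorem
\ref{thm:initial}, and Theorem \ref{thm:main} follows.

\subsection{Initial values}
Theorem \ref{thm:initial} is due to Zhou \cite{Zho}. We give a full proof. It
uses one coefficient of Theorem \ref{thm:cj}, whose proof in Sections
\ref{sec:vertex}--\ref{sec:proof} is independent of this subsection.

\subsubsection{The Hodge side}
Let
$$
B(\lam)=\frac1u\Bigl(1+\sum_{g\geq1}\lam^{2g}\int_{\Mbar_{g,1}}\lam_g\psi_1^{2g-2}\Bigr).
$$
Mumford's relation gives
$\Lambda^\vee(1)\Lambda^\vee(-1)\Lambda^\vee(0)=\lam_g$. Hence
$\sum_g\lam^{2g-1}G_{g,(m),\emptyset}(\tau)$ equals $B(m\lam)/m$ at $\tau=0$ and
$(-1)^{m-1}B(m\lam)/m$ at $\tau=-1$. By Lemma \ref{lem:elementary}, the value of
$G^\bu$ at $\tau=-1$ is \eqref{eqn:initial} provided that $B(\lam)=1/[1]$.

This last identity is a theorem of Faber and Pandharipande \cite{FP1}, but it
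also follows from Theorem \ref{thm:cj}. Indeed, that theorem says that the
coefficient of $s_{(2)}(p^+)$ in $G^\bu|_{p^-=0}$ is $e^{u\tau}$ times a series
in $\lam$ alone. Comparing $\tau=0$ with $\tau=-1$ gives
$$
B(\lam)^2+B(2\lam)=q\bigl(B(\lam)^2-B(2\lam)\bigr).
$$
So $b(\lam)=[1]B(\lam)$ satisfies $b(2\lam)=b(\lam)^2$. Since $\log b$ is a power
series in $\lam^2$ without constant term, $b=1$.

\subsubsection{The Schur side}
We first prove Zhou's identity
\begin{equation}\label{eqn:skew}
q^{-(\kappa_\mu+\kappa_\nu)/2}\,\cW_{\mu,\nu}(q)
=\sum_\eta s_{\mu'/\eta}(q^\rho)\,s_{\nu'/\eta}(q^\rho)
\end{equation}
by evaluating a Toeplitz minor in two ways. Both evaluations are known; see
\cite{ML,GT1,GT2}. Take $q>1$ and $N\geq l(\mu),l(\nu)$. Put
$m_i=\mu_i+\rho_i$, $n_j=\nu_j+\rho_j$, and
$$
D_N(\mu,\nu)=\det\bigl(q^{-(m_i-n_j)^2/2}\bigr)_{1\leq i,j\leq N}.
$$
We have $\sum_i(m_i^2-\rho_i^2)=\kappa_\mu$. Writing Schur polynomials as ratios
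of alternants, we also have
$$
\frac{\det(q^{m_in_j})}{\det(q^{\rho_i\rho_j})}
=s_\mu(q^{\rho_1},\dots,q^{\rho_N})\,s_\nu(q^{m_1},\dots,q^{m_N}).
$$
By \eqref{eqn:W}, the ratio $D_N(\mu,\nu)/D_N(\emptyset,\emptyset)$ therefore
tends to the left side of \eqref{eqn:skew} as $N\to\infty$.

On the other hand, Jacobi's triple product reads
$$
\sum_{k\in\bZ}q^{-k^2/2}z^k=c\prod_{i\geq1}(1+q^{\rho_i}z)(1+q^{\rho_i}z^{-1}),
\qquad c=\prod_{i\geq1}(1-q^{-i}).
$$
So the $(i,j)$ entry of our matrix is
$c\sum_{k\in\bZ+1/2}e_{k-m_i}(q^\rho)\,e_{k-n_j}(q^\rho)$. The Cauchy--Binet
formula and the Jacobi--Trudi formula \cite[I (5.5)]{Mac} give
$$
c^{-N}D_N(\mu,\nu)=\sum_{l(\eta)\leq N}s_{\eta'/\mu'}(q^\rho)\,s_{\eta'/\nu'}(q^\rho).
$$
The terms are nonnegative. By the skew Cauchy identity \cite[I.5 Ex.~26]{Mac},
the sum tends to the right side of \eqref{eqn:skew} multiplied by the convergent
product $\prod_{i,j}(1-q^{\rho_i+\rho_j})^{-1}$. Dividing by the case
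$\mu=\nu=\emptyset$ proves \eqref{eqn:skew}.

Since $p_m(q^\rho)=1/[m]$, the Cauchy identities give
\begin{align*}
\sum_\mu s_{\mu'/\eta'}(q^\rho)s_\mu(p)&=s_\eta(p)\exp\sum_{m\geq1}\frac{(-1)^{m-1}p_m}{m[m]},\\
\sum_\eta s_\eta(p^+)s_\eta(p^-)&=\exp\sum_{m\geq1}\frac{p^+_mp^-_m}{m}.
\end{align*}
Multiply \eqref{eqn:skew} by $s_\mu(p^+)s_\nu(p^-)$ and sum over $\mu,\nu$. This
shows that $R^\bu$ equals \eqref{eqn:initial} at $\tau=-1$, and proves Theorem
\ref{thm:initial}.

\section{The descendant vertex and the cut-and-join equation}\label{sec:vertex}

\subsection{The descendant vertex}
Let $a,\eps,t_0,t_1,\dots$ be variables, and let
$t(\psi)=\sum_{j\geq0}t_j\psi^j$. For a partition $\mu$ of length $l\geq1$, put
$$
\Theta_{g,\mu}=(-\eps^2)^g\Lambda^\vee(\eps^{-1})\Lambda^\vee(-a-\eps^{-1})\,
(1+\eps a)^{l-1}\prod_{i=1}^l\prod_{j=1}^{\mu_i-1}\Bigl(1+\frac{j\eps a}{\mu_i}\Bigr).
$$
This is a polynomial in $\eps$ with constant term $1$. Define
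\begin{equation}\label{eqn:H}
H_{g,\mu}=\frac1{|\Aut(\mu)|}\prod_{i=1}^l\frac{\mu_i^{\mu_i}}{\mu_i!}
\sum_{n\geq0}\frac{a^{n-1-|\mu|}}{n!}\int_{\Mbar_{g,l+n}}
\frac{\Lambda^\vee(a)\,\Theta_{g,\mu}\prod_{j=1}^nt(\psi_{l+j})}{\prod_{i=1}^l(1-\mu_i\psi_i/a)}.
\end{equation}
Grade the monomials in $\eps,t$ by $\deg\eps=1$ and $\deg t_j=j$. Since
$\dim\Mbar_{g,l+n}=3g-3+l+n$, the coefficient in $H_{g,\mu}$ of a monomial of
degree $k$ lies in
\begin{equation}\label{eqn:degree}
\bQ\cdot a^{\,k-(2g-2+l+|\mu|)}.
\end{equation}
This holds for the unstable terms as well. We can therefore sum over the genus
and define the \emph{descendant vertex}
$$
V(a;\eps,t)=\exp\Bigl(\sum_{\mu\neq\emptyset}\sum_{g\geq0}H_{g,\mu}\,p_\mu\Bigr)
=\sum_{d\geq0}V_d,\qquad V_d\in\cF_d((a^{-1}))[[\eps,t]].
$$
Let $\cV_d\subset\cF_d((a^{-1}))$ be the $\bQ[a]$-module spanned by the
coefficients of all monomials in $\eps,t$ in $V_d$. The assertion
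\eqref{eqn:key} is that $e^{-\Delta/a}\cV_d\subset\cF_d[a]$ for every $d$.

\subsection{The cut-and-join equation}
We deduce Theorem \ref{thm:cj} from \eqref{eqn:key}. Substitute
\begin{equation}\label{eqn:sub}
\eps=u,\qquad a=\frac1{u\tau},\qquad
t(\psi)=u(1+\tau^{-1})\sum_{m\geq1}\frac{P_m(\tau^{-1})\,p^-_m}{1-mu\psi}.
\end{equation}
To see that this makes sense, take a monomial of degree $k$ in $\eps,t$
containing $n$ factors $t_j$. By \eqref{eqn:degree}, it occurs in $V$ and in
$e^{-\Delta/a}V$ only with powers $a^{k-N}$, $N\geq0$. Such a term becomes
$u^{N+n}\tau^{N-k}$ times a form of degree $n$ in the $p^-_m$ with coefficients
in $\bQ[\tau^{-1}]$. There are finitely many monomials with given $k$ and $n$.
So on series of this kind \eqref{eqn:sub} is a ring homomorphism to
$\bQ((\tau^{-1}))[[u,p^-]]$. It takes a series without negative powers of $a$ to
a series without positive powers of $\tau$.

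Now choose $(\alpha,\beta)=(a,u^{-1})$ in \eqref{eqn:G}. Then
$\eps a=\tau^{-1}$, and
\begin{gather*}
-\sqrt{-1}^{\,l+n}\lam^{2g-2+l+n}=(-\eps^2)^gu^{l+n-2},\\
P_m(\tau)=\frac{m^m}{m!}(ua)^{1-m}\prod_{j=1}^{m-1}\Bigl(1+\frac{j\eps a}m\Bigr),\\
\frac{(\alpha\beta(\alpha+\beta))^{l+n-1}}{\alpha^{2l}\beta^{2n}}
=a^{n-l-1}u^{2-2l}(1+\eps a)^{l+n-1}.
\end{gather*}
The powers of $u$ and $a$ multiply to $u^{n-|\mu|}a^{n-1-|\mu|}$. Comparing with
\eqref{eqn:H}, we see that \eqref{eqn:sub} sends
$$
H_{g,\mu}\longmapsto u^{|\mu|}\sum_\nu\lam^{2g-2+l(\mu)+l(\nu)}G_{g,\mu,\nu}(\tau)\,p^-_\nu.
$$
Identify $p$ with $p^+$. Then $V_d$ goes to $u^d$ times the part of
$G^\bu/G^\bu_0$ of degree $d$ in $p^+$, where $G^\bu_0=G^\bu|_{p^+=0}$. Also,
$\Delta/a$ goes to $u\tau\Delta^+$. So by \eqref{eqn:key}, the last factor in
$$
K=e^{-u\tau^{-1}\Delta^-}\Bigl(G^\bu_0\cdot e^{-u\tau\Delta^+}(G^\bu/G^\bu_0)\Bigr)
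$$
contains no positive power of $\tau$. Neither does $G^\bu_0$, by Lemma
\ref{lem:elementary}(a),(b), and hence neither does $K$. By Lemma
\ref{lem:elementary}(a), $K$ is invariant under
$(\tau,p^+,p^-)\mapsto(\tau^{-1},p^-,p^+)$. Its coefficients are thus Laurent
polynomials with neither positive nor negative powers of $\tau$. This is
Theorem \ref{thm:cj}.

\section{Virtual localization and the dilaton equation}\label{sec:localization}

\subsection{Torus fixed points}
Let $\bC^*$ act on $\bP^1$ with tangent weights $a$ at $0$ and $-a$ at $\infty$.
We recall the localization formula for $\Mbar_{g,n}(\bP^1,d)$, $d>0$, from
\cite{GP}; see also \cite[Section 1]{OP2}.

The fixed loci are indexed by connected bipartite graphs. A vertex is a
connected component of the preimage of $0$ or $\infty$, and carries a genus and
a set of markings. An edge of degree $m$ is a cover $z\mapsto z^m$. An
equivariant integral against the virtual class is a sum over these graphs, each
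divided by the order of its automorphism group. In the term for a given graph,
the restricted integrand is multiplied by
\begin{equation}\label{eqn:factors}
\frac1m\cdot\frac{m^m}{m!\,a^m}\cdot\frac{m^m}{m!\,(-a)^m}
\qquad\text{and}\qquad
\frac{a^{l-1}\Lambda^\vee(a)}{\prod_{i=1}^l(a/\mu_i-\psi_i)}
\end{equation}
for each edge of degree $m$, and for each vertex over $0$ with edge degrees
$\mu_1,\dots,\mu_l$, respectively. For a vertex over $\infty$, replace $a$ by
$-a$. The product is integrated over the moduli spaces of curves at the
vertices. The conventions \eqref{eqn:unstable} make this rule valid also for
vertices which are single points.

\subsection{The pairing}
\begin{proposition}\label{pro:pairing}
If $v,w\in\cV_d$, then $\langle v(a),w(-a)\rangle\in\bQ[a]$.
\end{proposition}

\begin{proof}
Let $\pi$ be the universal curve and $f$ the universal map. For $x=0,\infty$,
let $\cO(-x)$ be the ideal sheaf of $x\in\bP^1$ with its natural linearization,
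and consider the equivariant virtual bundle
$$
\xi_x=R\pi_*f^*\cO-R\pi_*f^*\cO(-x).
$$
Write $c_{-\eps}=\sum_k(-\eps)^kc_k$. We restrict $\xi_0$ to a fixed locus by
the normalization sequence. Vertices over $\infty$ contribute nothing, since
$\cO(-0)=\cO$ there. An edge of degree $m$ contributes $\bC[z]/(z^m)$, with
weights $-ja/m$ for $0\leq j<m$. A vertex over $0$ with $l$ edges contributes
$(1-\bC_{-a})(1-l-\bE^\vee)$, where $\bC_{-a}$ is the character of weight $-a$.
If $x_1,\dots,x_g$ are the Chern roots of $\bE$, then $c_{-\eps}$ of this last
class is
$$
(1+\eps a)^{l-1}\prod_{i=1}^g\frac{1+\eps a+\eps x_i}{1+\eps x_i}
=(1+\eps a)^{l-1}(-\eps^2)^g\Lambda^\vee(\eps^{-1})\Lambda^\vee(-a-\eps^{-1}),
$$
by Mumford's relation. Hence $c_{-\eps}(\xi_0)$ restricts to the product of the
classes $\Theta_{g,\mu}$ of the vertices over $0$. The same holds for
$\xi_\infty$ and the vertices over $\infty$, with $-a$ in place of $a$.

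Take a second set of variables $\eps',t'$, and define $Z$ by
\begin{multline*}
\log Z=\sum_{d\geq1}\sum_{g,n,n'\geq0}\frac{Q^d}{n!\,n'!}
\int_{[\Mbar_{g,n+n'}(\bP^1,d)]^\vir}c_{-\eps}(\xi_0)\,c_{-\eps'}(\xi_\infty)\\
\cdot\prod_{j=1}^nt(\psi_j)\ev_j^*[0]\prod_{j=n+1}^{n+n'}t'(\psi_j)\ev_j^*[\infty].
\end{multline*}
The moduli spaces are proper, so equivariant integrals over them lie in
$\bQ[a]$. For dimension reasons, only finitely many genera contribute to a given
monomial in $Q,\eps,t,\eps',t'$. Thus all coefficients of $Z$ lie in $\bQ[a]$.

By localization, $Z$ is a sum over possibly disconnected bipartite graphs
without isolated vertices. The first $n$ markings lie over $0$ and each gives a
factor $a\,t(\psi)$. The others lie over $\infty$ and each gives $-a\,t'(\psi)$.
Compare \eqref{eqn:factors} with \eqref{eqn:H}. Up to the symmetry factors, a
graph contributes a term of $H_{g,\mu}(a;\eps,t)$ for each vertex over $0$, a
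term of $H_{g,\mu}(-a;\eps',t')$ for each vertex over $\infty$, and a remaining
factor $m^{-1}\cdot m^2=m$ for each edge of degree $m$. Now
$\langle p_\mu,p_\nu\rangle$ is exactly the sum, over all ways of matching the
parts of $\mu$ with equal parts of $\nu$, of the product of these factors $m$.
The exponential formula therefore gives
$$
Z=\sum_{d\geq0}Q^d\,\bigl\langle V_d(a;\eps,t),\,V_d(-a;\eps',t')\bigr\rangle.
$$
Taking coefficients proves the proposition.
\end{proof}

\subsection{The dilaton equation}
\begin{proposition}\label{pro:dilaton}
The operator $a^2\pa_a$ preserves $\cV_d$.
\end{proposition}

\begin{proof}
The dilaton equation says that adding a marked point with insertion $\psi$
multiplies a Hodge integral over $\Mbar_{g,l+n}$ by $2g-2+l+n$. It holds for the
unstable integrals \eqref{eqn:unstable} by inspection. Hence
$$
\pa_{t_1}H_{g,\mu}=a\Bigl(2g-2+l+\sum_jt_j\pa_{t_j}\Bigr)H_{g,\mu}.
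$$
By \eqref{eqn:degree},
$$
a\pa_aH_{g,\mu}=\Bigl(\eps\pa_\eps+\sum_jj\,t_j\pa_{t_j}-(2g-2+l)-|\mu|\Bigr)H_{g,\mu}.
$$
Eliminate $2g-2+l$. Multiplication of $p_\mu$ by $|\mu|$ is a derivation, so the
resulting equation passes to the exponential:
$$
a^2\pa_aV_d=a\Bigl(\eps\pa_\eps+\sum_j(j+1)t_j\pa_{t_j}-d\Bigr)V_d-\pa_{t_1}V_d.
$$
The coefficients of the right side lie in $\cV_d$. So $a^2\pa_a$ takes the
generators of $\cV_d$ into $\cV_d$, and the Leibniz rule finishes the proof.
\end{proof}

\section{Proof of (\ref{eqn:key})}\label{sec:proof}

Fix $d\geq1$. We need one explicit piece of information about $\cV_d$.

\begin{proposition}\label{pro:basis}
There is a series $U\in\operatorname{End}(\cF_d)[[a^{-1}]]$ such that
$U\cF_d\subset\cV_d$ and
$$
U=1+a^{-1}(J+L)+O(a^{-2}),
$$
where $L$ sends each $p_\nu$ to a combination of $p_\mu$ with $l(\mu)>l(\nu)$.
\end{proposition}

We prove this in the next two subsections, and then deduce \eqref{eqn:key}.

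\subsection{Contribution from genus zero vertices with one edge}
Introduce variables $r_j$ of degree $j$, for $j\geq1$, and specialize
\begin{equation}\label{eqn:special}
\eps=0,\qquad t(\psi)=\sum_{j\geq1}j\,r_j\,\psi\prod_{i=1}^{j-1}(a+i\psi).
\end{equation}
(Such products are the usual way to impose tangency by descendants; compare
\cite{Gat}.) The coefficients of $V_d$ as a series in $r$ still belong to
$\cV_d$.

Since $\psi$ divides $t(\psi)$ and $\dim\Mbar_{0,1+n}=n-2$, only the terms
$n=0,1$ of $H_{0,(m)}$ survive. By \eqref{eqn:unstable},
$$
y_m:=mH_{0,(m)}=\frac{m^{m-1}}{m!}a^{1-m}\bigl(1+m\,t(-a/m)\bigr).
$$
Let $T=T(x)$ solve $x=Te^{-T/a}$. By Lagrange inversion, the coefficient of
$x^m$ in $T^j$ is
$$
j\,\frac{m^{m-1}}{m!}a^{1-m}\prod_{i=1}^{j-1}\Bigl(a-\frac{ia}m\Bigr).
$$
Hence, with $r(T)=\sum_jr_jT^j$,
$$
y(x):=\sum_{m\geq1}y_mx^m=T-a\,r(T).
$$

For any series $y=\sum_{m\geq1}y_mx^m$, put
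$$
\Omega[y]=\exp\sum_{m\geq1}\frac{y_mp_m}m=\sum_\mu\frac{p_\mu}{z_\mu}\prod_iy_{\mu_i},
$$
and define $Y=\sum_mY_m(s)x^m$ by $Y(xe^{-sy(x)})=y(x)$. Differentiating gives
$\pa_sY=Y\,x\pa_xY$, that is,
$\pa_sY_m/m=\frac12\sum_{i+j=m}Y_iY_j$. This says that
$\pa_s\Omega[Y]=J\Omega[Y]$, so $\Omega[Y]=e^{sJ}\Omega[y]$.

Take $s=-1/a$. For our series, $xe^{y(x)/a}=Te^{-r(T)}$. Let
$\theta(x)=\sum_{m\geq1}\theta_mx^m$ solve $x=\theta e^{-r(\theta)}$; it does not
involve $a$. We obtain
\begin{equation}\label{eqn:disc}
e^{-J/a}\,\Omega[y]=\Omega[\theta-a\,r(\theta)].
\end{equation}
Here $\theta_1=1$, and $\theta_{j+1}$ is homogeneous of degree $j$ and equals
$r_j$ plus a polynomial in $r_1,\dots,r_{j-1}$. We may thus use
$\theta_2,\theta_3,\dots$ as variables in place of $r_1,r_2,\dots$. As $\nu$ runs
over the partitions of $d$, the products $\theta_\nu=\prod_i\theta_{\nu_i}$ are
distinct monomials in these variables, of degree $d-l(\nu)$.

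\subsection{Contribution from the other vertices}
Give $a^{j}p_\mu$ the \emph{order} $l(\mu)-j$. Order is additive in products and
is preserved by $J/a$. By \eqref{eqn:degree}, the coefficient of a monomial of
degree $k$ in $H_{g,\mu}p_\mu$ has order
$$
|\mu|-k+2(g-1+l(\mu)).
$$
This remains true after the specialization \eqref{eqn:special}, in which $r_j$
multiplies a form of degree $j$ in $a,\psi$. The last summand is at least $2$
unless $g=0$ and $l(\mu)=1$. So the coefficient of a monomial of degree $k$ in
$V_d$ is the sum of a part of order $d-k$, which comes from $\Omega[y]$, and
terms of order at least $d-k+2$.

Take the coefficient of $\theta_\nu$ in $z_\nu e^{-J/a}V_d$. By
\eqref{eqn:disc}, it is an element of $e^{-J/a}\cV_d$ of the form
\begin{equation}\label{eqn:rough}
p_\nu+\bigl(\text{terms $a^jp_\mu$ of order $l(\nu)$ with $j>0$}\bigr)
+\bigl(\text{terms of order $\geq l(\nu)+2$}\bigr).
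\end{equation}
We claim that $e^{-J/a}\cV_d$ also contains an element
\begin{equation}\label{eqn:clean}
w_\nu=p_\nu+\bigl(\text{terms $a^jp_\mu$ of order $\geq l(\nu)+2$ with $j<0$}\bigr).
\end{equation}
Use descending induction on $l(\nu)$. Apart from $p_\nu$, every term $a^jp_\mu$
of \eqref{eqn:rough} with $j\geq0$ has $l(\mu)>l(\nu)$, so $w_\mu$ is already
available. Subtracting a multiple of $a^jw_\mu$ removes this term. It introduces
only terms with a smaller power of $a$ and of order at least $l(\nu)+2$.
Starting from the largest $j$, we reach \eqref{eqn:clean} in finitely many
steps.

Define $Up_\nu=e^{J/a}w_\nu\in\cV_d$. A term $a^{-1}p_\mu$ of \eqref{eqn:clean}
has $l(\mu)>l(\nu)$, so $U$ has the required form. This proves Proposition
\ref{pro:basis}.

\subsection{Identification of $U$}
Let $U^\dagger(a)=U(-a)^*$, the adjoint being taken with respect to
$\langle\,,\rangle$. For $v\in\cV_d$, Proposition \ref{pro:pairing} shows that
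$\langle U^\dagger v,p_\nu\rangle=\langle v(a),U(-a)p_\nu\rangle$ is a
polynomial in $a$. In other words,
\begin{equation}\label{eqn:polynomial}
U^\dagger\,\cV_d\subset\cF_d[a].
\end{equation}

In particular, $U^\dagger U$ is a polynomial in $a$. It is also $1+O(a^{-1})$,
so $U^\dagger=U^{-1}$. The coefficient of $a^{-1}$ in this identity says that
$J+L$ is self-adjoint. Then $L-C=(J+L)-\Delta$ is self-adjoint and strictly
raises length. Since the $p_\mu$ are orthogonal, it is zero. Thus
$$
U=1+a^{-1}\Delta+O(a^{-2}).
$$

By Proposition \ref{pro:dilaton} and \eqref{eqn:polynomial}, the series
$U^{-1}a^2\pa_aU$ is also a polynomial in $a$. It equals $-\Delta+O(a^{-1})$, so
it equals $-\Delta$. Solving this differential equation gives $U=e^{\Delta/a}$.
Now \eqref{eqn:polynomial} reads $e^{-\Delta/a}\cV_d\subset\cF_d[a]$, which is
\eqref{eqn:key}. Theorems \ref{thm:cj}, \ref{thm:initial} and \ref{thm:main}
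follow, in that order.

\begin{rem}
At $\eps=0$ and $t=0$, \eqref{eqn:degree} gives $V_d=p_1^d/d!+O(a^{-1})$. So
\eqref{eqn:key} forces $V_d(a;0,0)=e^{\Delta/a}p_1^d/d!$. This is the ELSV
formula in the character form quoted in \cite{OP1}. It is an input there and a
by-product here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro, A.~Vainshtein,
{\em Hurwitz numbers and intersections on moduli spaces of curves},
Invent. Math. {\bf 146} (2001), 297--327.

\bibitem{FP1} C.~Faber, R.~Pandharipande,
{\em Hodge integrals and Gromov--Witten theory},
Invent. Math. {\bf 139} (2000), 173--199.

\bibitem{FP2} C.~Faber, R.~Pandharipande,
{\em Hodge integrals, partition matrices, and the $\lambda_g$ conjecture},
Ann. of Math. {\bf 157} (2003), 97--124.

\bibitem{GT1} D.~Garc\'ia-Garc\'ia, M.~Tierz,
{\em Toeplitz minors and specializations of skew Schur polynomials},
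arXiv:1706.02574.

\bibitem{GT2} D.~Garc\'ia-Garc\'ia, M.~Tierz,
{\em Matrix models for classical groups and Toeplitz$\pm$Hankel minors with
applications to Chern--Simons theory and fermionic models}, arXiv:1901.08922.

\bibitem{Gat} A.~Gathmann,
{\em Absolute and relative Gromov--Witten invariants of very ample hypersurfaces},
Duke Math. J. {\bf 115} (2002), 171--203.

\bibitem{Giv} A.~Givental,
{\em Equivariant Gromov--Witten invariants},
Internat. Math. Res. Notices (1996), no. 13, 613--663.

\bibitem{Gou} I.~P.~Goulden,
{\em A differential operator for symmetric functions and the combinatorics of
multiplying transpositions}, Trans. Amer. Math. Soc. {\bf 344} (1994), 421--440.

\bibitem{GP} T.~Graber, R.~Pandharipande,
{\em Localization of virtual classes},
Invent. Math. {\bf 135} (1999), 487--518.

\bibitem{LLLZ} J.~Li, C.-C.~M.~Liu, K.~Liu, J.~Zhou,
{\em A mathematical theory of the topological vertex},
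Geom. Topol. {\bf 13} (2009), 527--621.

\bibitem{Liu} C.-C.~M.~Liu,
{\em Formulae of one-partition and two-partition Hodge integrals},
Geom. Topol. Monogr. {\bf 8} (2006), 105--128.

\bibitem{LLZ1} C.-C.~M.~Liu, K.~Liu, J.~Zhou,
{\em A proof of a conjecture of Mari\~no--Vafa on Hodge integrals},
J. Differential Geom. {\bf 65} (2003), 289--340.

\bibitem{LLZ2} C.-C.~M.~Liu, K.~Liu, J.~Zhou,
{\em A formula of two-partition Hodge integrals},
J. Amer. Math. Soc. {\bf 20} (2007), 149--184; arXiv:math/0310272.

\bibitem{Mac} I.~G.~Macdonald,
{\em Symmetric functions and Hall polynomials}, 2nd edition,
Clarendon Press, 1995.

\bibitem{MV} M.~Mari\~no, C.~Vafa,
{\em Framed knots at large $N$},
Contemp. Math. {\bf 310} (2002), 185--204.

\bibitem{MOOP} D.~Maulik, A.~Oblomkov, A.~Okounkov, R.~Pandharipande,
{\em Gromov--Witten/Donaldson--Thomas correspondence for toric $3$-folds},
Invent. Math. {\bf 186} (2011), 435--479.

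\bibitem{ML} H.~R.~Morton, S.~G.~Lukac,
{\em The Homfly polynomial of the decorated Hopf link}, arXiv:math/0108011.

\bibitem{Mum} D.~Mumford,
{\em Towards an enumerative geometry of the moduli space of curves},
Arithmetic and Geometry II, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 271--328.

\bibitem{OP1} A.~Okounkov, R.~Pandharipande,
{\em Hodge integrals and invariants of the unknot},
Geom. Topol. {\bf 8} (2004), 675--699.

\bibitem{OP2} A.~Okounkov, R.~Pandharipande,
{\em The equivariant Gromov--Witten theory of $\bP^1$},
Ann. of Math. {\bf 163} (2006), 561--605.

\bibitem{Sai} M.~Saito,
{\em On the structure of Brieskorn lattice},
Ann. Inst. Fourier {\bf 39} (1989), 27--72.

\bibitem{Wit} E.~Witten,
{\em Two-dimensional gravity and intersection theory on moduli space},
Surveys in Differential Geometry {\bf 1} (1991), 243--310.

\bibitem{Zho} J.~Zhou,
{\em A conjecture on Hodge integrals}, arXiv:math/0310282.

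\end{thebibliography}
\end{document}
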